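\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hG}{\widehat{\mathcal{G}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rk}{\operatorname{rk}}

\title{Classification of the Steady States of a Steep Sigmoidal Bounded-Confidence Model of Opinion Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sigmoidal bounded-confidence model (SBCM) of Brooks, Chodrow, and Porter, whose influence function approaches that of the Hegselmann--Krause (HK) model as a steepness parameter $\gamma$ grows. For every graph, every choice of zealot opinions, and every confidence bound, we determine all steady states for large $\gamma$. They are hyperbolic, and they correspond bijectively to the bounded members of an explicit finite family of polyhedra. We identify the limit of each steady state, prove the optimal convergence rate $O(1/\gamma)$, and give a formula for the number of unstable directions. Brooks et al.\ conjectured that every HK pattern of influence arises in this limit. We show that this is false, characterize the patterns that do arise, and prove that recognizing them is NP-complete. We also determine how large $\gamma$ must be. With integer data, a fixed confidence bound, and $n$ persuadable nodes of degree at most $d$, the classification holds for $\gamma > d^{O(n^2)}$, and the order of the exponent is sharp.
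\end{abstract}

\section{Introduction}\label{sec:intro}

Models of opinion dynamics seek to explain how local interactions in a social network produce agreement or lasting disagreement. Two standard sources of disagreement are zealots and bounded confidence. In Taylor's model \cite{taylor}, persuadable agents average the opinions of their neighbors, and zealots keep their opinions fixed. In the Hegselmann--Krause (HK) model \cite{hk}, agents ignore neighbors whose opinions are too far from their own. The HK rule is discontinuous, and it typically has continua of steady states.

Brooks, Chodrow, and Porter \cite{bcp} connected these two models with a \emph{sigmoidal bounded-confidence model} (SBCM), in which a logistic function of steepness $\gamma$ replaces the HK cutoff. Their main result on the steep limit \cite[Theorem~3]{bcp} is an inclusion. If the opinion differences of a sequence of steady states stay a fixed distance away from the confidence bound, then its accumulation points as $\gamma\to\infty$ are HK steady states. They also argued that limits of linearly stable steady states have no opinion difference equal to the confidence bound \cite[Proposition~2]{bcp}, and they conjectured a partial converse of the inclusion \cite[Conjecture~1]{bcp}. We are not aware of later work on that conjecture.

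In this paper, we remove the separation hypothesis and replace the inclusion by a bijection. A state is a limit of SBCM steady states if and only if it has the following two properties.
\begin{itemize}
\item It is an HK steady state after each edge at the confidence bound receives a suitable weight \emph{strictly} between $0$ and $1$.
\item Each edge beyond the confidence bound has the largest opinion difference on some monotone path between two zealots.
\end{itemize}
There are finitely many such states. For large $\gamma$, exactly one steady state lies near each of them, and one can read its number of unstable directions from the graph (Theorem~\ref{thm:main}). We need no genericity assumption. We use this classification to settle the conjecture (Theorem~\ref{thm:conj}), and we find the worst-case order of $\log\gamma$ at which the classification takes effect (Theorems~\ref{thm:upper} and~\ref{thm:lower}).

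Our arguments draw on ideas from several areas. Ceragioli and Frasca \cite{cf} studied smoothed HK models and Krasovskii solutions of the HK model, which allow weights in $[0,1]$ at the confidence bound. Plahte and Kj{\o}glum \cite{pk} analyzed steady states on the thresholds of steep sigmoids in gene networks by treating the values of the sigmoids as unknowns. Homs-Dones, Devriendt, and Lambiotte \cite{hdl} described the steady states of systems with odd couplings using the cycle space of a graph. Bronski and DeVille \cite{bd} computed the inertia of a signed Laplacian whose negative weights are all very small or all very large; our Lemma~\ref{lm:inertia} is a variant with both kinds of weight. Our count is analogous to Varchenko's theorem \cite{varchenko} that a product of positive powers of affine functions has one critical point in each bounded chamber of the associated hyperplane arrangement. The point that the SBCM selects in each polyhedron is a lexicographic center, like Schmeidler's nucleolus \cite{schmeidler} and the limit that Cominetti and San Mart\'in \cite{csm} obtained for exponential penalties in linear programming.

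Section~\ref{sec:model} recalls the model and defines the candidate limits. Section~\ref{sec:basic} collects basic facts about steady states and linearization. Section~\ref{sec:limit} contains the main results, and Section~\ref{sec:special} applies them to particular graphs. We discuss open questions in Section~\ref{sec:conc}.

\section{The sigmoidal bounded-confidence model}\label{sec:model}

Let $\cG$ be a finite undirected graph whose nodes are either \emph{persuadable} or \emph{zealots}. The zealots have fixed real opinions. Edges between zealots play no role, so we delete them. On a component with no zealot, the steady states are just the constant vectors, so we assume that every component contains a zealot. Let $n\ge1$ be the number of persuadable nodes, and let $m\ge n$ be the number of edges. A \emph{state} is a real vector, indexed by the nodes, with the prescribed values at the zealots. Let $V$ be the $n$-dimensional space of vectors that vanish at the zealots.

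Fix $\delta\ge0$, and let $r=\sqrt\delta$ and $\sigma(s)=1/(1+e^s)$. For $\gamma>0$, the SBCM \cite{bcp} is
\begin{equation}\label{eq:model}
\frac{dy_i}{dt}=\frac{\sum_{j\sim i}w_{ij}(y_j-y_i)}{\sum_{j\sim i}w_{ij}}\,,\qquad
w_{ij}=\sigma\bigl(\gamma[(y_i-y_j)^2-r^2]\bigr)\,,
\end{equation}
where $i$ ranges over the persuadable nodes.

Given an orientation of the edges, we write $x_e=x_j-x_i$ for an edge $e$ from $i$ to $j$, and we call $|x_e|$ its \emph{length}. In a state $\vx$, an edge is \emph{long} if $|x_e|>r$, a \emph{threshold} edge if $|x_e|=r>0$, and \emph{short} otherwise. We denote these three sets of edges by $L$, $T$, and $S$. A \emph{floating cluster} is a component with no zealot of the graph that remains after deleting the long edges. Let $\nu(\vx)$ be the number of floating clusters.

Let $\hG$ be the multigraph obtained by merging all zealots into one root. It is connected and loopless, and it has $n+1$ nodes. For a set $X$ of edges, let $\rk(X)$ be the size of a largest forest of $\hG$ in $X$. Then $\nu(\vx)=n-\rk(S\cup T)$.

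A state $\vx$ is an \emph{HK steady state} if $\sum_{e\in S}x_ev_e=0$ for all $\vv\in V$. That is, the pulls of the short edges cancel at each persuadable node. (As usual, a node with no short edge is at rest.) We call such a state \emph{regular} if $T=\emptyset$.

\begin{dfn}
A state $\vx$ is a \emph{relaxed steady state} if there are numbers $\theta_e\in(0,1)$, for $e\in T$, such that
\begin{equation}\label{eq:relaxed}
\sum_{e\in S}x_ev_e+\sum_{e\in T}\theta_ex_ev_e=0\quad\text{for all }\vv\in V\,.
\end{equation}
Its \emph{cell} is the set of relaxed steady states with the same sets $S,T,L$ and the same signs of $x_e$ on $T\cup L$. A relaxed steady state $\vx$ is \emph{admissible} if each long edge $e$ lies on a path between two zealots along which $\vx$ is nondecreasing and no edge is longer than $e$. We denote the set of admissible states by $\cA$.
\end{dfn}

There are finitely many cells. The modified HK model of \cite{bcp} corresponds to the choice $\theta_e=1/2$ in \eqref{eq:relaxed}.

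\section{Steady states and linearization: Basic results}\label{sec:basic}

Define
\[
\Phi_\gamma(t)=-\frac{1}{2\gamma}\log\bigl(1+e^{-\gamma(t^2-r^2)}\bigr)\,,\qquad
\phi_\gamma(t)=\Phi_\gamma'(t)=t\,\sigma\bigl(\gamma(t^2-r^2)\bigr)\,,
\]
and let $E_\gamma(\vy)=\sum_e\Phi_\gamma(y_e)$. The right-hand side of \eqref{eq:model} is a positive diagonal matrix times $-\nabla E_\gamma$. Hence $\vy$ is a steady state if and only if
\begin{equation}\label{eq:steady}
\sum_e\phi_\gamma(y_e)v_e=0\quad\text{for all }\vv\in V\,.
\end{equation}
The Hessian of $E_\gamma$ is the quadratic form $\sum_e\phi_\gamma'(y_e)v_e^2$ on $V$, where
\begin{equation}\label{eq:derivative}
\phi_\gamma'(t)=w\bigl[1-2\gamma t^2(1-w)\bigr]\,,\qquad w=\sigma\bigl(\gamma(t^2-r^2)\bigr)\,.
\end{equation}
As in \cite[Section~3]{bcp}, the Jacobian matrix at a steady state is similar to a symmetric matrix that is congruent to minus the Hessian. A steady state is therefore hyperbolic exactly when the Hessian is nondegenerate. Its \emph{index}, the number of positive eigenvalues of the Jacobian matrix, is the number of negative eigenvalues of the Hessian.

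Our first lemma is the standard decomposition of a network flow.

\begin{lm}\label{lm:flow}
Let $\vy$ be a state, let $J_e=c_ey_e$ with $c_e\ge0$, and suppose that $\sum_eJ_ev_e=0$ for all $\vv\in V$. Each edge $e$ with $J_e\ne0$ lies on a path of at most $n+1$ edges between two zealots along which $\vy$ strictly increases and every edge $f$ satisfies $|J_f|\ge|J_e|/m$. In particular, all opinions in an SBCM steady state lie between the smallest and largest zealot opinions.
\end{lm}

\begin{proof}
Orient the edges so that $y_e\ge0$. Then $J$ is a nonnegative circulation on $\hG$. Repeatedly subtracting the largest possible flow around a directed cycle in its support expresses $J$ as a sum of at most $m$ cycle flows. One of them passes through $e$ and has value at least $J_e/m$. Because $\vy$ strictly increases along each edge of that cycle, the cycle contains the root, and it gives the required path.

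For a steady state, we take $J_e=\phi_\gamma(y_e)$. Every node is joined by edges of length $0$ to a zealot or to an endpoint of an edge with $J_e\neq0$. This gives the last statement.
\end{proof}

Given any partition of the edges into sets $S,T,L$, choose a maximal forest $F_T\subseteq T$ of $\hG$. Extend it by $F_S\subseteq S$ to a maximal forest in $S\cup T$, and then by $F_L\subseteq L$ to a spanning tree. The values of $\vv\in V$ on the tree edges are coordinates on $V$. Each $v_e$ is a signed sum of at most $n$ coordinates. These come from $F_T$ if $e\in T$ and from $F_T\cup F_S$ if $e\in S$. We thus have
\begin{equation}\label{eq:split}
V=V_T\oplus V_S\oplus V_L\,,
\end{equation}
where $V_X$ consists of the vectors whose coordinates vanish outside $F_X$. Vectors in $V_S$ have $v_e=0$ on $T$, and $V_L=\{\vv\in V: v_e=0\text{ on }S\cup T\}$.

\begin{lm}\label{lm:inertia}
Suppose that $c_e\le-4m^2$ on $T$, that $1/3\le c_e\le1$ on $S$, and that $-1/(4m^2)\le c_e<0$ on $L$. Then the form $\sum_ec_ev_e^2$ on $V$ is nondegenerate and has exactly $\rk(T)+n-\rk(S\cup T)$ negative eigenvalues.
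\end{lm}

\begin{proof}
By the Cauchy--Schwarz inequality, the form is at least $(\frac13-\frac{mn}{4m^2})\sum_{f\in F_S}v_f^2$ on $V_S$. On $V_T\oplus V_L$, it is at most
\[
(mn-4m^2)\sum_{f\in F_T}v_f^2+\sum_{f\in F_L}c_fv_f^2\,.
\]
It is thus positive definite on $V_S$ and negative definite on a complement of dimension $|F_T|+|F_L|$.
\end{proof}

We next describe the cells.

\begin{lm}\label{lm:cells}
Let $\vx$ be a relaxed steady state, and orient the edges so that $x_e\ge0$.
\begin{enumerate}
\item The cell of $\vx$ is $\{\vx+\vv:\vv\in V_L,\ x_e+v_e>r\text{ for all }e\in L\}$. It is a relatively open polyhedron of dimension $\nu(\vx)$.
\item If $\vx$ is admissible, then its cell is bounded, and $\vx$ is the unique point of the cell whose list of edge lengths, sorted in increasing order, is lexicographically largest. In particular, a cell contains at most one admissible state.
\end{enumerate}
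\end{lm}

\begin{proof}
If $\vx+\vv$ is in the cell, then $v_e=0$ on $T$. Testing \eqref{eq:relaxed} for both states against $\vv$ and subtracting gives $\sum_{e\in S}v_e^2=0$, so $\vv\in V_L$. Conversely, adding an element of $V_L$ to $\vx$ does not change \eqref{eq:relaxed}. This proves the first statement.

Let $\vx$ be admissible, and let $\vv\in V_L$ be nonzero. Among the edges with $v_e\ne0$, all of which are long, choose one of least length $\ell$. Consider the path that admissibility provides for it. The edges of this path with $v_f\ne0$ are traversed forward and have length exactly $\ell$. Their values $v_f$ sum to $0$, so one of them is negative. Hence $\vv$ is not a recession direction of the cell, which is therefore bounded. If $\vx+\vv$ is in the cell, then the edges with $v_f=0$ keep their lengths, and the least length of the other edges falls below $\ell$. The sorted list for $\vx+\vv$ is thus lexicographically smaller than that for $\vx$.
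\end{proof}

In particular, the cells with $T=\emptyset$ are the connected components of the set of regular HK steady states.

\section{Limiting behavior}\label{sec:limit}

\subsection{Steady states for large $\gamma$}

We call a quantity \emph{exponentially small} if it is $O(e^{-c\gamma})$ for some $c>0$. The difference $\phi_\gamma(t)-t$ is exponentially small on compact subsets of $(-r,r)$. On compact subsets of $(0,\infty)$, we have
\begin{equation}\label{eq:tail}
\log\phi_\gamma(t)=-\gamma\max\{t^2-r^2,0\}+O(1)\,.
\end{equation}
The following estimate takes the place of the separation hypothesis of \cite{bcp}.

\begin{lm}\label{lm:apriori}
Suppose that $\gamma\to\infty$ along a sequence and that corresponding steady states $\vy$ converge to $\vx$. Then $\vu=\gamma(\vy-\vx)$ is bounded and $\vx$ is admissible.
\end{lm}

\begin{proof}
Classify the edges according to $\vx$, and orient them so that $x_e\ge0$. Suppose that $\vu$ is unbounded. It vanishes at the zealots and takes at most $n+1$ values. Along a subsequence, there is thus a fixed nonempty proper set $A$ of nodes with $\min_Au_i-\max_{A^c}u_i\to\infty$. The indicator $\chi$ of $A$ is constant on the zealots, so \eqref{eq:steady} gives
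\begin{equation}\label{eq:cut}
\sum_e\chi_e\phi_\gamma(y_e)=0\,.
\end{equation}
We say that $e$ \emph{crosses} if $\chi_e\ne0$. Crossing edges exist because $\hG$ is connected, and they satisfy $\chi_eu_e=|u_e|\to\infty$. For each crossing edge, $\phi_\gamma(y_e)$ has a limit $J_e$. We list these limits together with the errors $\Delta_e=\chi_e(\phi_\gamma(y_e)-J_e)$.
\begin{itemize}
\item If $e\in L$, then $J_e=0$ and $\Delta_e$ is exponentially small.
\item If $e\in T$ and $\chi_e=-1$, then $J_e=r$ and $\Delta_e\ge r-y_e=|u_e|/\gamma$.
\item If $e\in T$ and $\chi_e=1$, then $J_e=0$ and $\Delta_e=\phi_\gamma(y_e)$, with $y_e\to r$.
\item If $e\in S$ and $r>0$, then $J_e=x_e$ and $\Delta_e-|u_e|/\gamma$ is exponentially small.
\item If $e\in S$ and $r=0$, then $J_e=0$ and $\Delta_e=\sigma(\gamma y_e^2)|u_e|/\gamma$, with $y_e\to0$.
\end{itemize}
Subtracting the limit of \eqref{eq:cut} from \eqref{eq:cut} gives $\sum\Delta_e=0$. In each of the last four cases, $\Delta_e\ge e^{-o(\gamma)}$, and exponentially small terms cannot cancel such a term. All crossing edges are therefore long.

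By \eqref{eq:cut}, both signs of $\chi_e$ occur. Let $e$ and $f$ be edges with the largest value of $\phi_\gamma$ among those with $\chi_e=1$ and $\chi_f=-1$, respectively. Then $1/m\le\phi_\gamma(y_e)/\phi_\gamma(y_f)\le m$, so \eqref{eq:tail} gives $\gamma(y_e-y_f)=O(1)$. It follows that $x_e=x_f$ and then that $u_e-u_f=O(1)$. This contradicts $u_e\to\infty$ and $u_f\to-\infty$. Hence $\vu$ is bounded.

Pass to a subsequence on which $\vu\to\vu^*$. The weight of a threshold edge tends to $\theta_e=\sigma(2ru_e^*)\in(0,1)$, so the limit of \eqref{eq:steady} is \eqref{eq:relaxed}. Finally, let $e$ be long. Along a further subsequence, the path that Lemma~\ref{lm:flow} gives for $e$ is fixed. The state $\vx$ is nondecreasing along it. It has no edge $f$ with $x_f>x_e$, because \eqref{eq:tail} would give $\phi_\gamma(y_f)/\phi_\gamma(y_e)\to0$. Thus $\vx$ is admissible.
\end{proof}

We now construct steady states.

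\begin{lm}\label{lm:exist}
Each bounded cell has a compact subset with the following property: for all large $\gamma$, there is a steady state within distance $O(1/\gamma)$ of this subset.
\end{lm}

\begin{proof}
Fix a point $\vx$ of the cell and weights $\theta_e$ as in \eqref{eq:relaxed}. Orient the edges so that $x_e\ge0$, and use the splitting \eqref{eq:split}. A step that concerns a zero-dimensional space is vacuous.

\medskip\noindent\textbf{Step 1: A limiting equation.}
Let $\beta=1$ if $r>0$ and $\beta=1/2$ if $r=0$. Define a map $\Psi$ from $V_T\oplus V_S$ to its dual by
\[
\Psi(\vu)[\va+\vb]=r\sum_{e\in T}\bigl(\sigma(2ru_e)-\theta_e\bigr)a_e+\beta\sum_{e\in S}u_eb_e\,,\qquad\va\in V_T\,,\ \vb\in V_S\,.
\]
The first term depends only on the $V_T$ component of $\vu$. It is the derivative of the function $r\sum_{e\in T}\int_0^{u_e}(\sigma(2rs)-\theta_e)\,ds$ on $V_T$. This function has a negative-definite Hessian, and it tends to $-\infty$ at infinity because $0<\theta_e<1$. It therefore has a critical point. The form $\sum_{e\in S}b_e^2$ is positive definite on $V_S$, so we can then choose the $V_S$ component to make the second term vanish for all $\vb$. We obtain a zero of $\Psi$ at which the derivative is block triangular with invertible diagonal blocks. Fix a small closed ball $B$ about this zero on which $\Psi$ has Brouwer degree $\pm1$.

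\medskip\noindent\textbf{Step 2: The floating clusters.}
Choose $\eta>0$ with $x_e\ge r+5\eta$ on $L$. The set
\[
Q=\{\vv\in V_L:x_e+v_e\ge r+2\eta\text{ for all }e\in L\}
\]
is convex. It is compact because $\vx+Q$ lies in the bounded cell. Take $\gamma$ so large that $|u_e|/\gamma\le\eta$ for all $\vu\in B$ and all $e$, and that $\phi_\gamma'<0$ on $[r+\eta,\infty)$. The function
\[
\vv\mapsto\sum_{e\in L}\Phi_\gamma(x_e+u_e/\gamma+v_e)
\]
is then strictly concave on $Q$. Because $\Phi_\gamma$ is negative and increasing on $(0,\infty)$, this function is at least $m\Phi_\gamma(r+4\eta)$ at $\vv=\mathbf 0$ and at most $\Phi_\gamma(r+3\eta)$ on the boundary of $Q$. For large $\gamma$, the first number is larger. The maximizer $\vv_\gamma(\vu)$ is thus interior, unique, and continuous in $\vu$. The state $\vy=\vx+\vu/\gamma+\vv_\gamma(\vu)$ satisfies \eqref{eq:steady} for all test vectors in $V_L$.

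\medskip\noindent\textbf{Step 3: The remaining equations.}
With this $\vy$, let $\Psi_\gamma(\vu)[\va+\vb]=\sum_e\phi_\gamma(y_e)(a_e+\gamma b_e)$. By \eqref{eq:relaxed}, this equals
\[
\sum_{e\in T}\bigl(\phi_\gamma(y_e)-\theta_er\bigr)a_e+\sum_{e\in S}\bigl(\phi_\gamma(y_e)-x_e\bigr)(a_e+\gamma b_e)+\sum_{e\in L}\phi_\gamma(y_e)(a_e+\gamma b_e)\,.
\]
The last sum is exponentially small, and $y_e=x_e+u_e/\gamma$ on $S\cup T$. Hence $\Psi_\gamma\to\Psi$ uniformly on $B$. For large $\gamma$, the map $\Psi_\gamma$ has nonzero degree and thus a zero in $B$. The associated $\vy$ is a steady state within $O(1/\gamma)$ of $\vx+Q$.
\end{proof}

\begin{thm}\label{thm:main}
Fix any graph, zealot opinions, and $\delta\ge0$ as in Section~\ref{sec:model}. Each bounded cell contains exactly one admissible state, and the unbounded cells contain none. There is a $\gamma_0$ such that, for $\gamma>\gamma_0$, the SBCM has exactly $|\cA|$ steady states. They form analytic branches $\vy^{\vx}(\gamma)$, indexed by $\vx\in\cA$, with the following properties.
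\begin{enumerate}
\item As $\gamma\to\infty$, we have $\vy^{\vx}(\gamma)=\vx+O(1/\gamma)$.
\item The steady state $\vy^{\vx}(\gamma)$ is hyperbolic. Its index is $\rk(T)+\nu(\vx)$, where $T$ is the set of threshold edges of $\vx$.
\end{enumerate}
\end{thm}

\begin{proof}
The steady states from Lemma~\ref{lm:exist} accumulate only at points of the given bounded cell, and these points are admissible by Lemma~\ref{lm:apriori}. Together with Lemma~\ref{lm:cells}, this proves the statement about cells. It also shows that, for each $\vx\in\cA$, there are steady states for all large $\gamma$ that converge to $\vx$.

There is a constant $C$ such that, for large $\gamma$, every steady state is within $C/\gamma$ of the finite set $\cA$. Otherwise, the compactness in Lemma~\ref{lm:flow} would give a convergent sequence that contradicts Lemma~\ref{lm:apriori}.

Fix $\vx\in\cA$, and let $\vy$ range over the ball of radius $C/\gamma$ about $\vx$. By \eqref{eq:derivative}, the following hold uniformly as $\gamma\to\infty$. On $T$, the weights stay away from $0$ and $1$, so $\phi_\gamma'(y_e)\to-\infty$. On $S$, we have $1\ge\phi_\gamma'(y_e)\to\beta$, where $\beta\in\{1,1/2\}$ is as above. On $L$, we have $0>\phi_\gamma'(y_e)\to0$. Lemma~\ref{lm:inertia} now gives hyperbolicity and the index.

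If $\vy$ and $\vy'$ are steady states in this ball, then Lemma~\ref{lm:inertia} also applies to the averages $c_e=\int_0^1\phi_\gamma'(ty_e+(1-t)y_e')\,dt$. By \eqref{eq:steady}, we have $\sum_ec_e(y_e-y_e')v_e=0$ for all $\vv\in V$, so $\vy=\vy'$. Analyticity follows from the Implicit Function Theorem.
\end{proof}

The stable branches have a simple description.

\begin{cor}\label{cor:stable}
For $\gamma>\gamma_0$, the linearly stable steady states correspond bijectively to the regular HK steady states with no floating cluster. For these branches, $\vy^{\vx}(\gamma)-\vx$ is exponentially small. Every trajectory converges to a steady state, and almost every trajectory converges to a linearly stable one.
\end{cor}

\begin{proof}
Because $\hG$ is loopless, the index is $0$ exactly when $T=\emptyset$ and $\nu(\vx)=0$. Every HK steady state with these properties is admissible, because its cell is a point. For $\vv=\vy^{\vx}(\gamma)-\vx$ and large $\gamma$, equations \eqref{eq:relaxed} and \eqref{eq:steady} give
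\[
\tfrac13\sum_{e\in S}v_e^2\le\sum_{e\in S}\bigl(\phi_\gamma(x_e+v_e)-\phi_\gamma(x_e)\bigr)v_e=O(e^{-c\gamma})\|\vv\|\,.
\]
The set $S$ contains a spanning tree of $\hG$, so $\vv$ is exponentially small.

Opinions stay in the convex hull of the initial opinions, and $E_\gamma$ strictly decreases along nonconstant trajectories. Each trajectory therefore converges to one of the finitely many steady states. The stable manifolds of those with positive index have measure $0$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:stable} contains the statement of \cite[Proposition~2]{bcp}. Our proof does not use the argument there, which takes the limiting weight of a threshold edge to be $1/2$. Remark~\ref{rem:sharp} shows that every limiting weight in $(0,1)$ occurs and that the rate in Theorem~\ref{thm:main} is optimal.
\end{remark}

\subsection{Which HK patterns arise in the limit}

We call an HK steady state \emph{representable} if some limit of SBCM steady states, as $\gamma\to\infty$, has the same set of long edges. Conjecture~1 of \cite{bcp} asserts that every HK steady state is representable.

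Here is a small counterexample. Let $r=1$, and take a triangle of persuadable nodes $1,2,3$. Join node $1$ to a zealot with opinion $0$ and node $2$ to a zealot with opinion $6$. Then $(x_1,x_2,x_3)=(2,2,4)$ is a regular HK steady state in which only the edge $\{1,2\}$ is not long. In any SBCM steady state, whatever the zealot opinions are, $y_3$ lies between $y_1$ and $y_2$. In a limit, the edge $\{1,3\}$ thus cannot be long unless $\{1,2\}$ is long.

The next theorem gives the exact criterion. It also shows that the obstruction is not always so easy to detect.

\begin{thm}\label{thm:conj}
The following statements hold.
\begin{enumerate}
\item An HK steady state is representable if and only if some bounded cell has the same set of long edges.
\item Suppose that each persuadable node is adjacent to a zealot with the smallest zealot opinion $z_-$ and to a zealot with the largest zealot opinion $z_+$. Then every regular HK steady state with opinions in $[z_-,z_+]$ is representable.
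\item For rational opinions and rational $r$, deciding whether a given HK steady state is representable is NP-complete. This remains true with two zealots that are adjacent to all persuadable nodes.
\end{enumerate}
\end{thm}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}.

In the second statement, a node in a floating cluster has long edges to both extreme zealots. The signs of these edges keep its opinion in $(z_-,z_+)$ throughout the cell. All other opinions are constant on the cell, which is therefore bounded.

For the third statement, a certificate consists of the sets $S,T,L$ and the signs that define a cell. With these fixed, \eqref{eq:relaxed} is linear in $(\vx,\theta)$, so linear programming decides whether the cell is nonempty and bounded. The problem is thus in NP. For hardness, we reduce from $3$-colorability, which is NP-complete \cite{gjs}. Given a graph $H$ on the nodes $1,\dots,n$, join all of them to two zealots with opinions $0$ and $5$, and let $r=1$. In the state $x_i=5+2i$, all edges are long, so it is an HK steady state. If it is representable, then the limiting state $\vx'$ has $x_i'\in(1,4)$ by Lemma~\ref{lm:flow}, and $i\mapsto\lfloor x_i'\rfloor$ is a proper $3$-coloring of $H$. Conversely, a proper coloring $c_i\in\{1,2,3\}$ gives the state $x_i'=5c_i/4$. All of its edges are long, and it is representable by the second statement.
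\end{proof}

\subsection{How large $\gamma$ must be}

Let $\gamma_*$ be the supremum of the values of $\gamma$ at which some steady state is not hyperbolic, with $\gamma_*=0$ if there are none. By Lemma~\ref{lm:flow} and the Implicit Function Theorem, the steady states over $(\gamma_*,\infty)$ form finitely many disjoint analytic branches of constant index. Hence $\gamma_*$ is the least valid choice of $\gamma_0\ge0$ in Theorem~\ref{thm:main}.

We bound $\gamma_*$ for integer data. This also covers rational data, because multiplying the opinions and $r$ by $c$ divides $\gamma_*$ by $c^2$.

\begin{thm}\label{thm:upper}
Suppose that $r\ge1$ and the zealot opinions are integers and that the persuadable nodes have degree at most $d$. Then $\gamma_*\le(4mrd^n)^{6n}$.
\end{thm}

\begin{proof}
Let $N=4mrd^n$ and $\gamma\ge N^{6n}$. Set $\lambda=\log\gamma$, $\kappa=4\lambda/\gamma$, and $\epsilon=2r\gamma^{-4}$. Because $\lambda\le\gamma^{1/3}$, we have $\epsilon\le\kappa\le4N^{-4}$. Let $\vy$ be a steady state, orient the edges so that $y_e\ge0$, and let $s_e=\gamma(y_e^2-r^2)$. In this proof, $S$, $T$, and $L$ are the sets of edges with $s_e<-4\lambda$, $|s_e|\le4\lambda$, and $s_e>4\lambda$, respectively. Then
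\begin{equation}\label{eq:approx}
|\phi_\gamma(y_e)-y_e|\le\epsilon\ \text{ on }S\,,\qquad|y_e-r|\le\kappa\ \text{ on }T\,,\qquad0<\phi_\gamma(y_e)\le\epsilon\ \text{ on }L\,.
\end{equation}
The last bound uses $\phi_\gamma(y_e)\le(r+s_e/\gamma)e^{-s_e}$. We use the splitting \eqref{eq:split} for this partition.

\medskip\noindent\textbf{Step 1: Rounding.}
Around a cycle of $\hG$ in $T$, the signed sum of the numbers $y_e-r$ is an integer of absolute value at most $m\kappa<1$, so it is $0$. There is thus an $\vh\in V_T$ with $h_e=y_e-r$ on all of $T$, and $|h_e|\le n\kappa$ on every edge. Let $\vb\in V_S$ be the unique vector for which $\vx=\vy-\vh-\vb$ satisfies
\begin{equation}\label{eq:normal}
\sum_{e\in S}x_ev_e=0\quad\text{for all }\vv\in V_S\,.
\end{equation}
We have $x_e=r$ on $T$. Let $\mathbf M$ be the matrix that expresses $(v_e)_{e\in S}$ in the coordinates of $\vv\in V_S$. Then $(x_e)_{e\in S}$ is $\mathbf M(x_f)_{f\in F_S}$ plus an integer vector. By \eqref{eq:normal} and Cramer's rule, $x_e\in q^{-1}\mathbb Z$ on $S$, where $q=\det(\mathbf M^\top\mathbf M)$. By the Matrix-Tree Theorem, $q$ counts the sets $F\subseteq S$ for which $F_T\cup F\cup F_L$ is a spanning tree of $\hG$. A spanning tree is determined by the edge that leads from each persuadable node toward the root, so $q\le d^n$.

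Let $\mu=\max_{e\in S}|b_e|$, with $\mu=0$ if $S=\emptyset$. Test \eqref{eq:steady} and \eqref{eq:normal} against $\vb$, subtract, and use \eqref{eq:approx}. This gives $\mu^2\le\sum_{e\in S}b_e^2\le mn(\kappa+\epsilon)\mu$. Therefore, $|y_e-x_e|\le3m^2\kappa$ on $S\cup T$.

\medskip\noindent\textbf{Step 2: Cuts.}
Let $\vu=\gamma(\vy-\vx)$ and $g=r^{-1}\log N$. Suppose that two consecutive values of $\vu$ differ by at least $g$, and let $\chi$ be the indicator of the nodes above this gap. For a crossing edge, let $J_e=x_e$ if $e\in S$, let $J_e=r$ if $e\in T$ and $\chi_e=-1$, and let $J_e=0$ otherwise. Set $\Delta_e=\chi_e(\phi_\gamma(y_e)-J_e)$. Equation \eqref{eq:cut} again holds, so $\sum\Delta_e\in q^{-1}\mathbb Z$.

A crossing edge in $T$ has $|s_e|\ge r|u_e|\ge\log N$. Hence every crossing edge satisfies $|\Delta_e|\le4m^2\kappa+r/N$, and
\[
\Bigl|\sum\Delta_e\Bigr|\le16m^3N^{-4}+mr/N<d^{-n}\le1/q\,.
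\]
It follows that $\sum\Delta_e=0$. Each $\Delta_e$ is at least $-\epsilon$, so each is at most $m\epsilon$.

A crossing edge in $T$ with $\chi_e=-1$ would have $\Delta_e\ge g/\gamma>m\epsilon$, so there is no such edge. One with $\chi_e=1$ satisfies $\frac r2e^{-s_e}\le\Delta_e\le m\epsilon$, so $s_e\ge4\lambda-\log(4m)\ge3\lambda$. Consequently, an edge with $|s_e|<3\lambda$ crosses no gap of size at least $g$. For such an edge, $|u_e|\le ng$ and
\[
|s_e|=|u_e|(y_e+r)\le3n\log N\le\lambda/2\,.
\]

\medskip\noindent\textbf{Step 3: The Hessian.}
By Step 2, each edge lies in one of the following three ranges. Using \eqref{eq:derivative} and $\gamma y_e^2=\gamma r^2+s_e$, we obtain
\begin{align*}
|s_e|\le\lambda/2&:\quad\phi_\gamma'(y_e)\le1-\sqrt\gamma/4\le-4m^2\,,\\
s_e\le-3\lambda&:\quad1\ge\phi_\gamma'(y_e)\ge1-(1+2\gamma r^2)\gamma^{-3}\ge1/3\,,\\
s_e\ge3\lambda&:\quad0>\phi_\gamma'(y_e)\ge-4r^2\gamma^{-2}\ge-1/(4m^2)\,.
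\end{align*}
Lemma~\ref{lm:inertia}, applied to these three sets of edges, shows that $\vy$ is hyperbolic.
\end{proof}

Because $m\le nd$, Theorem~\ref{thm:upper} gives $\log\gamma_*=O(n^2\log d)$ for fixed $r$ and $d\ge2$. This order is attained, even by trees.

\begin{thm}\label{thm:lower}
There is a constant $k_0$ such that the following holds for all $k\ge k_0$ and $d\ge3$. There is a tree with $n=2k+1$ persuadable nodes, degrees at most $d$, and integer zealot opinions for which, with $r=2$, we have $\gamma_*\ge(d/2)^{k^2/10}$.
\end{thm}

\begin{proof}
We attach three branches to a persuadable node $a$.
\begin{itemize}
\item The first is a path of $k$ edges to a zealot with opinion $-2k$.
\item The second is a path through one persuadable node $b$ to a zealot with opinion $-2$.
\item The third is a path through persuadable nodes $p_1,\dots,p_k$ to a zealot with opinion $1$. Each $p_i$ is also adjacent to $d-2$ zealots of its own, all with opinion $0$.
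\end{itemize}
Let $\Lambda=k\log(d/2)$, $\gamma_1=e^{k\Lambda/10}$, and $\eta=(2d)^{-k}/10$. For large $k$, we have $\Lambda\ge0.4k$ and $\log(1/\eta)\le6\Lambda$. This makes the inequalities below valid for $k\ge k_0$, uniformly in $d$. We take $\gamma\ge\gamma_1$ and use the bounds
\begin{equation}\label{eq:two}
e^{-5\gamma s}\le\phi_\gamma(2+s)\le3e^{-4\gamma s}\quad\text{for }0\le s\le1\,.
\end{equation}

\medskip\noindent\textbf{Step 1: Reduction to two equations.}
Consider states with $y_a=\xi$, with $y_b=\xi-t$, and with equally spaced opinions on the first branch. Here $(\xi,t)$ lies in the triangle $\Omega=\{0\le t\le\xi\le\eta\}$.

When all $y_{p_i}$ lie in $[-1/4,5/4]$, the edges of the third branch have weights in $[1/2,1]$ and satisfy $\phi_\gamma'>0$. The energy thus has a positive-definite Hessian in these variables. Its minimizer on this cube lies in $[0,1]^k$, because truncating the opinions does not lengthen any edge. We assign these opinions to the nodes $p_i$. They solve the steady-state equations at those nodes and depend smoothly on $(\xi,\gamma)$.

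Consider the random walk with the resulting edge weights, started at $p_i$ and stopped at $a$ or at a zealot. Let $\pi_i$ be the probability that it stops at the zealot with opinion $1$, and set $\pi_0=0$ and $\pi_{k+1}=1$. Each forward step has probability at least $1/(2d)$, so $\pi_1\ge10\eta$. The mean-value equation at $p_i$ and the inequality $\pi_{i-1}\le\pi_i$ give $\pi_i\le(2/d)\pi_{i+1}$, so $\pi_1\le e^{-\Lambda}$. Because $\pi_1\le y_{p_1}\le\pi_1+\xi$, the quantity $I=\phi_\gamma(y_{p_1}-\xi)$ satisfies $4\eta\le I\le e^{-\Lambda}$.

The only components of $-\nabla E_\gamma$ that can be nonzero are those at $a$ and $b$, which are
\[
R_1=I-\phi_\gamma(2+\xi/k)-\phi_\gamma(t)\,,\qquad R_2=\phi_\gamma(t)-\phi_\gamma(2+\xi-t)\,.
\]
We have $R_2<0$ when $t=0$. We also have $R_2<0$ when $t=\xi$, because $\phi_\gamma(2)=1$. When $\xi=\eta$, we have $R_1\ge3\eta-3e^{-4\gamma\eta/k}>0$. Thus $R=(R_1,R_2)$ has no zero on $\partial\Omega$ for any $\gamma\ge\gamma_1$.

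\medskip\noindent\textbf{Step 2: There is a zero at $\gamma=\gamma_1$.}
Let $\xi_0=(\log\gamma_1)/\gamma_1<\eta$, and consider the rectangle $[\xi_0,\eta]\times[0,\xi_0/2]\subset\Omega$. By \eqref{eq:two}, we have $R_1\le e^{-\Lambda}-e^{-\Lambda/2}<0$ on the side $\xi=\xi_0$ and $R_2\ge\xi_0/4-3\gamma_1^{-2}>0$ on the side $t=\xi_0/2$. By Step 1, the opposite signs hold on the opposite sides. The Poincar\'e--Miranda Theorem gives a zero of $R$ in the rectangle.

\medskip\noindent\textbf{Step 3: The zeros eventually disappear.}
At a zero in $\Omega$, we have $3\eta\le\phi_\gamma(2+\xi/k)\le3e^{-4\gamma\xi/k}$, so $\gamma\xi\le\frac k4\log(1/\eta)$. Also,
\[
\xi\ge\phi_\gamma(t)=\phi_\gamma(2+\xi-t)\ge e^{-5\gamma\xi}\ge\eta^{5k/4}\,.
\]
These two inequalities bound $\gamma$. By compactness, there is a largest $\gamma\ge\gamma_1$ at which $R$ has a zero in $\Omega$. This zero is interior, so the Implicit Function Theorem forces $\partial R/\partial(\xi,t)$ to be singular there. The derivative of the map $(\xi,t)\mapsto\vy$ is injective, and it sends a null vector of this matrix to a null vector of the Hessian of $E_\gamma$. Hence $\gamma_*\ge\gamma_1$.
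\end{proof}

\section{Steady states on special graph topologies}\label{sec:special}

Theorem~\ref{thm:main} turns the search for steady states at large $\gamma$ into a combinatorial problem. We solve this problem in two settings.

\subsection{Path graphs}

On a path, Brooks et al.\ \cite[Section~5.1]{bcp} analyzed the equally spaced steady state and two one-parameter families of states. For large $\gamma$, we can list all steady states.

\begin{cor}\label{cor:path}
Let $\cG$ be a path with $m\ge2$ edges whose only zealots are its endpoints, with opinions $0$ and $D>0$. Let $r>0$. For large $\gamma$, the number of steady states of index $j$ is the coefficient of $z^j$ in
\[
\sum_{k=1}^m\binom mkz^{k-1}\quad\text{if }D\ge mr\,,\qquad\qquad
1+(1+z)\sum_{1\le k<D/r}\binom mkz^{k-1}\quad\text{if }D<mr\,.
\]
\end{cor}

\begin{proof}
Orient the path from $0$ to $D$. Equation \eqref{eq:relaxed} says that there is a number $J$ that equals $x_e$ on $S$, equals $\theta_ex_e$ on $T$, and equals $0$ if $L\neq\emptyset$.

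Suppose that there are $k\ge1$ long edges. Then $J=0$, so all other edges have length $0$. The state is admissible exactly when every long edge has $x_e=D/k>r$. Its index is $k-1$.

Now suppose that there are no long edges and that there are $k$ threshold edges. Then $0<J<r$ and $kr+(m-k)J=D$. For $k<m$, this is solvable exactly when $kr<D<mr$, and the index is $k$. For $k=m$, it is solvable exactly when $D=mr$, and the index is $m-1$.

In each case, the choice of the $k$ edges determines the state.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $m=2$ and $D=(1+\theta)r$, where $0<\theta<1$. One branch has a middle opinion $y$ that tends to $r$, and the weight of its threshold edge tends to $\theta$. Therefore,
\[
\gamma(y-r)\to\frac1{2r}\log\frac{1-\theta}{\theta}\,.
\]
For $\theta\ne1/2$, the error is exactly of order $1/\gamma$, and the limit is a steady state of neither the HK model nor the modified HK model. The inclusion in \cite[Theorem~3]{bcp} thus fails without its separation hypothesis.
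\end{remark}

\subsection{Graphs with well-separated zealots}

The hyperplanes $\{x_i=x_j\}$, for $i\sim j$, divide the affine space of states into relatively open \emph{faces}. The sign of each $x_e$ is constant on each face.

\begin{cor}\label{cor:faces}
Suppose that any two distinct zealot opinions differ by more than $(n+1)r$. For large $\gamma$, the steady states of index $j$ correspond bijectively to the bounded faces of dimension $j$.
\end{cor}

\begin{proof}
When $r=0$, every state is a relaxed steady state and the cells are the faces, so Theorem~\ref{thm:main} gives the result. For $r>0$, it suffices to show that the admissible states and their sets $S,T,L$ are the same as for $r=0$.

Apply Lemma~\ref{lm:flow} to \eqref{eq:relaxed}. An edge of positive length in $S\cup T$ would lie on an increasing path between zealots with total length at most $(n+1)r$, which is impossible. In a relaxed steady state, the long edges are thus exactly the edges of positive length.

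Conversely, take a state that is admissible for $r=0$. Each edge of positive length is a longest edge of a monotone path between zealots with distinct opinions. We can shorten this path so that it has no interior zealot and hence at most $n+1$ edges. The edge is therefore longer than $r$, and the state is admissible for $r$.
\end{proof}

For example, consider a complete graph with $n$ persuadable nodes and two zealots, with opinions $0$ and $D>(n+1)r$. The bounded faces are the simplices of the triangulation of $[0,D]^n$ by the orderings of the coordinates. For large $\gamma$, there are exactly $2^n$ stable steady states and exactly $n!$ steady states that are unstable in every direction.

\section{Conclusions and discussion}\label{sec:conc}

We classified the steady states of the SBCM for large $\gamma$. The exponentially weak influence along long edges selects one point from each bounded cell and none from the unbounded cells. Threshold edges and floating clusters account for all unstable directions. The stable limits are therefore the regular HK steady states in which short edges connect every persuadable node to a zealot.

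Several questions remain. Theorem~\ref{thm:lower} shows that bifurcations can occur at very large $\gamma$, but its example has an exact coincidence between an edge length and the confidence bound. It would be useful to know the typical size of $\gamma_*$ on random graphs. It is also natural to ask whether the cells determine the heteroclinic connections between steady states, and hence the arrangement of the basins of attraction. Finally, our cut arguments use the order of the real line, so vector-valued opinions require other methods.

\end{document}
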